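# A short proof of phase locking under decaying resonant perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sultanov showed that a non-isochronous oscillator with a resonant, power-decaying perturbation has a stable phase-locked regime when the averaged system has a centre with negative divergence. His proof uses seven formulas for Lyapunov functions, applied first to a model system and then to the full one. We give a self-contained proof with one function and one estimate. It also shows that the regime is attracting. His main theorem is recovered in full. His extension to degenerate divergence is recovered outside one endpoint range, where we show that it is false.

## 1. Setting and results

Consider the system

$$
\dot r=f(r,\varphi,S(t),t),\qquad \dot\varphi=\omega(r)+g(r,\varphi,S(t),t). \tag{1}
$$

The functions $\omega>0$, $f$ and $g$ are smooth for $|r|\le\mathcal R$, $t>0$, and are $2\pi$-periodic in $\varphi$ and $S$. For an integer $q\ge1$,

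$$
(f,g)\sim\sum_{j\ge1}t^{-j/q}(f_j,g_j)(r,\varphi,S),\qquad
S(t)=s_0t+\sum_{j=1}^{q-1}s_jt^{1-j/q}+s_q\log t .
$$

The expansion holds uniformly as $t\to\infty$, its coefficients are smooth, and $s_0>0$. We assume a resonance: for some $0<|a|<\mathcal R$ and coprime positive integers $\kappa,\varkappa$,

$$
\kappa s_0=\varkappa\,\omega(a),\qquad \eta:=\omega'(a)\neq0 .
$$

Put

$$
\varepsilon=t^{-1/(2q)},\qquad r=a+\varepsilon R,\qquad \varphi=\frac{\kappa}{\varkappa}S(t)+\Psi .
$$

Then $\dot\varepsilon=-\varepsilon^{2q+1}/(2q)$. A function is called *flat* if it is $O(\varepsilon^L)$ for every $L$.

The hypotheses concern the averaged system, which is defined by the following lemma (proved in Section 2).

**Lemma 1.** *There are smooth functions $\Lambda_j(\rho,\psi)$, $\Omega_j(\rho,\psi)$ and $U_j(R,\Psi,S)\in\mathbb R^2$, with $U_j$ of period $2\pi\varkappa$ and mean zero in $S$, such that for every $N$ the variables*

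$$
(\rho,\psi)=(R,\Psi)+\sum_{j=1}^N\varepsilon^jU_j(R,\Psi,S(t)) \tag{2}
$$

*satisfy the model system*

$$
\dot\rho=\sum_{j=1}^N\varepsilon^j\Lambda_j(\rho,\psi),\qquad
\dot\psi=\sum_{j=1}^N\varepsilon^j\Omega_j(\rho,\psi) \tag{3}
$$

*up to errors $O(\varepsilon^{N+1})$, along solutions of (1) and uniformly for bounded $R$. Moreover, $\Omega_1=\eta\rho$, and $\Lambda_j$ is a polynomial in $\rho$ containing only the powers $j-1,j-3,\dots$*

Let $n\ge1$ and $m\ge2$ be the least indices with $\Lambda_n\not\equiv0$ and $\Omega_m\not\equiv0$. As in [1], we assume throughout that $n,m\le2q$ and that, for some $\psi_0$,

$$
\Lambda_n(0,\psi_0)=0,\qquad \nu\eta<0,\quad\text{where }\nu:=\partial_\psi\Lambda_n(0,\psi_0). \tag{4}
$$

For even $j$, Lemma 1 gives $\Lambda_j(0,\psi)\equiv0$. Hence $n$ is odd, and we write

$$
n=2p+1<2q .
$$

Finally, let $D_j=\partial_\rho\Lambda_j+\partial_\psi\Omega_j$ and $\ell=\min(m,n)$. Note that $D_1\equiv0$, and that $D_j\equiv0$ for $j<\ell$.

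### Previous results

Sultanov [1] states the existence and stability of a phase-locked regime under either of two conditions.

- **(A)** $D_\ell(0,\psi_0)<0$. This number is his $d_{n,m}$. The result is the main theorem, [1, Theorem 2], together with [1, Lemma 2].
- **(B)** For some $h\in(\ell,2q]$, we have $D_j\equiv0$ for $j<h$ and $D_h(0,\psi_0)<0$. This is the extension [1, Theorem 4], together with [1, Lemma 3].

His conclusions are (i) and (ii) below, without the convergence in (ii). Under (B), he claims asymptotic stability in (i) only when $h+n-1<2q$, and stability otherwise. Statements and numbering refer to the arXiv version of [1].

His later papers apply averaging and Lyapunov functions to systems with noise [2] and to coupled oscillators [3]. The hypotheses of [2] force $D_j\equiv0$ for $j\le n$, and [3] treats the analogue of $n=1$, $h=2$. Neither covers (A), and I know of no proof of that case other than the one in [1].

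### The theorem

**Theorem.** *Assume (4). Suppose that for some $h\le2q$ we have $D_j\equiv0$ for $j<h$, and that*

$$
d:=D_h(0,\psi_0)+\frac{p}{2q}\,\delta_{h,2q}<0, \tag{5}
$$

*where $\delta_{h,2q}$ is the Kronecker symbol. Put $k=\max(h,n)$.*

*(i) For $N\ge k$, the model (3) has an asymptotically stable solution $(\rho_*,\psi_*)$ with a full asymptotic expansion in powers of $\varepsilon$. It satisfies $\rho_*=O(\varepsilon^{m-1})$ and $\psi_*=\psi_0+O(\varepsilon)$.*

*(ii) Let $N\ge k+p$. For a solution of (1), put*

$$
\Delta(t)=|r-a-\varepsilon\rho_*|+\Big|\varphi-\frac\kappa\varkappa S-\psi_*\Big| .
$$

*For every $\sigma>0$ there are an arbitrarily large $t_*$ and a $\delta>0$ such that $\Delta(t_*)\le\delta$ implies $\Delta(t)<\sigma$ for all $t\ge t_*$. Moreover, $\Delta(t)\to0$ for these solutions.*

Under (A), take $h=\ell\le n<2q$. Then (5) is exactly (A), so **the main theorem of [1] follows at full strength**.

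Condition (B) implies (5) unless

$$
h=2q,\qquad n\ge3,\qquad -\frac p{2q}\le D_h(0,\psi_0)<0. \tag{6}
$$

Section 5 gives a counterexample to [1, Theorem 4] for every $q$, $n$ and value of $D_h(0,\psi_0)$ in this range. The separate instability and drift theorems of [1] are not considered here.

### What is new

In [1], the Lyapunov function has four formulas under (A), for $n=1$, $1<n<m$, $n=m$ and $n>m$. It has three more under (B). Each family is estimated for the model and again for the full system.

Here we write the vector field exactly as

$$
\text{Hamiltonian field}\;+\;\text{weak uniform contraction}\;+\;\text{friction in the phase}.
$$

We give the contraction the rate $\varepsilon^{\max(h,n)}$, which may be far below the actual damping $\varepsilon^h$. The Hamiltonian is then always a small perturbation of a pendulum energy, whether the motion is overdamped or oscillatory. Only the sign and size of the remaining friction matter. A single estimate, Lemma 2, yields existence, stability in the model, and stability in the full system.

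Several ingredients are known. The averaging is classical [4]. Splitting off a Hamiltonian by two integrations and adding a mixed term are both used in [1]. The weight $\varepsilon^p$ used below and the correction in (5) appear in [2], for $h>n$. Passing from a formal solution to a true one through a flat error is a standard device [5].

We use no result of [1–3]. Beyond basic ODE theory, we need only Borel's lemma: every formal power series is the Taylor series of a smooth function [6, Theorem 1.2.6].

## 2. Averaging: proof of Lemma 1

Put $x=r-a=\varepsilon R$ and $\mu=\varepsilon^2$. Let $\mathcal A$ be the ring of formal series in $x,\mu$ with smooth coefficients of period $2\pi$ in $\Psi$ and $2\pi\varkappa$ in $S$. Give $x^i\mu^j$ the weight $i+2j$, which is its order in $\varepsilon$. After expanding $f$, $g$ and $\omega$, the time derivative becomes

$$
\mathcal D=f\,\partial_x+\Big(\omega(a+x)-\frac\kappa\varkappa\dot S+g\Big)\partial_\Psi+\dot S\,\partial_S-\frac{\mu^{q+1}}q\,\partial_\mu .
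$$

Here $f,\ g,\ \dot S-s_0\in\mu\mathcal A$. By the resonance condition, $\mathcal D-s_0\partial_S$ raises the weight.

We seek $(X,\psi)=(x,\Psi)+W$ and $Y=(P,Q)$ such that

$$
\mathcal DX=P(X,\psi,\mu),\qquad \mathcal D\psi=\omega(a+X)-\omega(a)+Q(X,\psi,\mu).
$$

The components of $W$ and $Y$ are to lie in $\mu\mathcal A$, with $W$ of mean zero in $S$ and $Y$ independent of $S$. Both equations then hold automatically modulo $\mu$.

For $j=1,2,\dots$, compare the terms of weight $j+1$ in the first equation and of weight $j$ in the second. This gives

$$
s_0\,\partial_SW_j=Y_j-E_j ,
$$

where $W_j,Y_j$ are the corresponding terms of $W,Y$, and $E_j$ is a multiple of $\mu$ known from earlier steps. There is exactly one solution: $Y_j$ is the mean of $E_j$, and $W_j$ is the primitive of $(Y_j-E_j)/s_0$ with mean zero.

Now put $X=\varepsilon\rho$. We obtain a formal change of the form (2), and

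$$
\dot\rho=\varepsilon^{-1}P(\varepsilon\rho,\psi,\varepsilon^2)+\frac{\varepsilon^{2q}}{2q}\rho,\qquad
\dot\psi=\omega(a+\varepsilon\rho)-\omega(a)+Q(\varepsilon\rho,\psi,\varepsilon^2).
$$

Since $\mu$ divides $P$ and $Q$, the claims about $\Lambda_j$ and $\Omega_1$ can be read off. Time differentiation does not lower the order in $\varepsilon$, so truncation after $\varepsilon^N$ leaves an error $O(\varepsilon^{N+1})$ for bounded $R$. The remainders in the expansions of $f$ and $g$ enter this error without being differentiated. ∎

The same mean-zero normalisation is used in [1]. By uniqueness at each step, our $U_j,\Lambda_j,\Omega_j$ are those of [1, Theorem 1]. The truncated map $(x,\Psi)\mapsto(X,\psi)$ is $O(\mu)$-close to the identity in $C^1$ for bounded $x$. It is therefore invertible for large $t$, although we will not need this.

## 3. One energy estimate

Fix $N\ge k$. The letters $c,C$ denote positive constants that do not depend on $t$ or on the solution.

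### Centring

Write (3) as $\dot\rho=\varepsilon^nA(\rho,\psi,\varepsilon)$, $\dot\psi=\varepsilon B(\rho,\psi,\varepsilon)$. Here $A$ and $B$ are smooth, $A=\Lambda_n+O(\varepsilon)$, and $B=\eta\rho+O(\varepsilon^{m-1})$. For functions of $\varepsilon$, the system reads

$$
A=-\frac{\varepsilon^{2q+1-n}}{2q}\frac{d\rho}{d\varepsilon},\qquad
B=-\frac{\varepsilon^{2q}}{2q}\frac{d\psi}{d\varepsilon}.
$$

Substitute a power series with constant term $(0,\psi_0)$. At order $\varepsilon^j$, its $j$th coefficient appears on the left, multiplied by the Jacobian matrix of $(A,B)$ at $(0,\psi_0,0)$. This matrix has determinant $-\nu\eta\neq0$. All other terms involve only earlier coefficients, because $n<2q$. So there is a unique formal solution.

By Borel's lemma, this series is the Taylor series of a smooth curve $(\bar\rho(\varepsilon),\bar\psi(\varepsilon))$. The curve solves (3) up to a flat error, and the second equation gives $\bar\rho=O(\varepsilon^{m-1})$.

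Define $z=(u,v)$ by

$$
\rho=\bar\rho+\varepsilon^pu,\qquad \psi=\bar\psi+v .
$$

Write $[A]=A(\bar\rho+\varepsilon^pu,\bar\psi+v,\varepsilon)-A(\bar\rho,\bar\psi,\varepsilon)$, and define $[B]$ likewise. Solutions of both (1) and (3) satisfy

$$
\dot z=(F,G)+e,\qquad F=\varepsilon^{p+1}[A]+\frac p{2q}\varepsilon^{2q}u,\qquad G=\varepsilon[B]. \tag{7}
$$

For (3), the error $e$ is a flat function of $t$ alone. For (1), it is $O(\varepsilon^{N+1-p})$ as long as $|R|\le1$. By the definition of $d$,

$$
F_u+G_v=\varepsilon^h\big(d+O(|z|+\varepsilon)\big). \tag{8}
$$

### The decomposition

Let $\tau=\eta\varepsilon^{p+1}$ and $\beta=|d|\varepsilon^k/4$. Suppressing the argument $\varepsilon$, define

$$
H=\frac1\tau\left(\int_0^uG(s,0)\,ds-\int_0^vF(u,s)\,ds-\beta uv\right),\qquad
b=-2\beta-\int_0^1(F_u+G_v)(u,sv)\,ds .
$$

Differentiation gives $\tau H_v=-F-\beta u$ and $\tau H_u=G-\int_0^v(F_u+G_v)(u,s)\,ds-\beta v$. In other words,

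$$
(F,G)=\tau(-H_v,H_u)-\beta z-(0,bv). \tag{9}
$$

**Lemma 2.** *There are $\zeta\in(0,\frac12)$ and $c_0>0$ such that, for $|z|\le\zeta$ and large $t$, we have $c_0|z|^2\le H\le C|z|^2$ and, along (7),*

$$
-C\varepsilon^hH-C|e|\ \le\ \dot H\ \le\ -c\,\varepsilon^kH+C|e|. \tag{10}
$$

*Proof.* Put $p_1=\max(p,1)$. Since $D_1\equiv0$, we have $h\ge2$. With $k=\max(h,2p+1)$, this gives

$$
k\le2q,\qquad k-p-1\ge p_1,\qquad h+2p_1\ge k+1. \tag{11}
$$

The functions $F/\tau$, $\beta/\tau$ and

$$
\frac{G(u,0)}\tau=\frac u\eta\int_0^1B_\rho(\bar\rho+s\varepsilon^pu,\bar\psi,\varepsilon)\,ds
$$

are smooth up to $\varepsilon=0$, and hence so is $H$. Also $\partial_u[A]=\varepsilon^pA_\rho=O(\varepsilon^{p_1})$; for $p=0$ this holds because $\Lambda_1$ does not depend on $\rho$. Therefore, by (11),

$$
H\big|_{\varepsilon=0}=\frac{u^2}2-\frac1\eta\int_0^v\Lambda_n(0,\psi_0+s)\,ds,
\qquad H_v(u,0)=O(\varepsilon^{p_1}|u|).
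$$

At $z=0$, $\varepsilon=0$, the Hessian of $H$ in $z$ is $\operatorname{diag}(1,-\nu/\eta)$, which is positive definite. Both $H$ and $\nabla H$ vanish at $z=0$ for every $\varepsilon$. So for small $|z|$ and $\varepsilon$, Taylor's formula gives

$$
H\asymp z\cdot\nabla H\asymp|z|^2,\qquad \nabla H=O(|z|),\qquad H_\varepsilon=O(|z|^2).
$$

Since $H_{vv}\ge c$, we also have

$$
vH_v\ge cv^2-C\varepsilon^{p_1}|uv|\ge-C'\varepsilon^{2p_1}u^2 .
$$

By (8) and $k\ge h$, the friction satisfies $0\le b\le C\varepsilon^h$.

Now (9) gives

$$
\dot H=-\beta\,z\cdot\nabla H-b\,vH_v+\dot\varepsilon H_\varepsilon+e\cdot\nabla H .
$$

The first term is at most $-c\varepsilon^k|z|^2$. The next two together are at most $C(\varepsilon^{h+2p_1}+\varepsilon^{2q+1})|z|^2$, which is $O(\varepsilon^{k+1}|z|^2)$ by (11). This proves the upper bound in (10). All three terms are $O(\varepsilon^h|z|^2)$, which proves the lower bound. ∎

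## 4. Proof of the theorem

### Trapping

For $0<\lambda<c_0\zeta^2$, let $K_\lambda=\{z:|z|\le\zeta,\ H<\lambda\}$. This set depends on $t$. It is open and lies in the disc $|z|^2<\lambda/c_0$.

Suppose that $e=O(\varepsilon^{k+1})$. Then (10) gives

$$
\dot H\le\varepsilon^k(-cH+C\varepsilon).
$$

For each $\lambda'>0$, the right side is at most $-c\lambda'\varepsilon^k/2$ when $H\ge\lambda'$ and $t$ is large. Since $k\le2q$, we have $\int^\infty\varepsilon^k\,dt=\infty$. Consequently:

> **(T)** There is a time $T_\lambda$ such that a solution lying in $K_\lambda$ at some $t\ge T_\lambda$ stays in $K_\lambda$ forever, and $z\to0$.

This applies to the model (3). For $N\ge k+p$ it also applies to solutions of (1) that start with $|R|<1$. Indeed, while $|R|\le1$ and $|z|\le\zeta$, formula (2) gives $|R|\le\zeta+O(\varepsilon)<1$, so the bound on $R$ persists.

### Part (i)

We first find a solution $z_*$ of the model that is flat. The corresponding $(\rho_*,\psi_*)$ then has the same expansion as $(\bar\rho,\bar\psi)$.

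If $k<2q$, take any trapped solution. For every $L$, and for large $t$,

$$
\frac d{dt}(t^LH)\le\Big(\frac Lt-c\varepsilon^k\Big)t^LH+Ct^L|e|\le Ct^L|e| .
$$

The right side is integrable, so $H=O(t^{-L})$. Thus this solution is flat.

If $k=2q$, then $h=2q$, and the lower bound in (10) gives $\frac d{dt}(t^CH)\ge-Ct^C|e|$. Follow the solution with $z(T)=0$ backwards in time. As long as $|z|\le\zeta$ and $t$ is large,

$$
H(t)\le Ct^{-C}\int_t^\infty s^C|e(s)|\,ds .
$$

This bound is flat and independent of $T$. It keeps the solution inside the disc on $[T_1,T]$, for a fixed $T_1$. Choose a sequence $T\to\infty$ along which $z(T_1)$ converges. The solution through the limit point obeys the same bound on $[T_1,\infty)$, so it is flat.

For stability, fix a small $\lambda$ and a time $T\ge T_\lambda$ with $z_*(T)\in K_\lambda$. By continuous dependence, solutions starting sufficiently near $z_*$ stay close to it until time $T$, and lie in $K_\lambda$ at that time. By (T), they and $z_*$ then remain in $K_\lambda$ and tend to $0$. Since $\lambda$ is arbitrarily small, $(\rho_*,\psi_*)$ is asymptotically stable.

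### Part (ii)

The trapping region has width of order $\varepsilon^p$ in $\rho$, whereas (2) can move $\rho$ by an amount of order $\varepsilon$. We choose $t_*$ so that this displacement almost vanishes.

Let $w(\varepsilon,S)$ be the first component of $\sum_{j\le N}\varepsilon^jU_j(\bar\rho,\bar\psi,S)$. It is smooth and has mean zero in $S$. So for each large $T$ there is an $S_T$ with $w(\varepsilon(T),S_T)=0$. Since $\dot S\to s_0>0$, there is a $t_*\in[T,T+C]$ with $S(t_*)\equiv S_T\pmod{2\pi\varkappa}$. At that time,

$$
|w|\le C\,|\varepsilon(t_*)-\varepsilon(T)|=O(\varepsilon^{2q+1}).
$$

The solution of (1) with $\Delta(t_*)=0$ starts at $(R,\Psi)=(\rho_*,\psi_*)$, which differs from $(\bar\rho,\bar\psi)$ by a flat term. By (2), it has

$$
u(t_*)=O(\varepsilon^{2q+1-p}),\qquad v(t_*)=O(\varepsilon).
$$

Fix $\lambda<c_0\min(\zeta^2,\sigma^2/4)$. For large $T$, this initial point satisfies the open conditions $z\in K_\lambda$ and $|R|<1$. Hence so do all initial data with $\Delta(t_*)\le\delta$, for some $\delta>0$.

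By (T), these solutions exist for all $t\ge t_*$, with $|R|<1$, $|v|<\sigma/2$ and $v\to0$. Finally, (2) gives $\Delta\le|v|+C\varepsilon$. So $\Delta<\sigma$ for all $t\ge t_*$ if $T$ is large, and $\Delta\to0$. ∎

## 5. The range (6) must be excluded

This section is not needed for the proof above.

**Proposition.** *Let $3\le n=2p+1<2q$ and $-p/(2q)\le D<0$. There is a system (1) satisfying (4) and (B), with $\psi_0=0$, $h=2q$ and $D_h(0,0)=D$, for which only one solution has $|\Psi|<1$ for all large $t$.*

Stability as in (ii), with $\sigma=1/2$, would give an open set of such solutions. So [1, Theorem 4] fails for this system.

*Proof.* Put

$$
\alpha=\frac{p+1}{2q}\le\frac12,\qquad \gamma(\Psi)=D+\frac p{2q}+\sin^2\Psi\ge\sin^2\Psi .
$$

Take $\omega=r+3$, $\mathcal R=2$, $a=1$, $S=4t$ and $\kappa=\varkappa=1$. With $\Psi=\varphi-S$, let

$$
g=\frac1t,\qquad
f=-t^{-2\alpha}\sin\Psi+\frac{\gamma(\Psi)-\alpha}t\Big(r-1+\frac1t\Big)+\frac1{t^2}.
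$$

In the variables $(R,\Psi)$ the system does not depend on $S$, so all $U_j$ vanish. It reads

$$
\dot R=-\varepsilon^n\sin\Psi+\varepsilon^{2q}(D+\sin^2\Psi)R+O(\varepsilon^{4q-1}),\qquad
\dot\Psi=\varepsilon R+\varepsilon^{2q}.
$$

Thus $m=h=2q$, $\nu\eta=-1$ and $D_h(0,0)=D$, as required.

Put $y=t^\alpha\dot\Psi$ and use the time $s=t^{1-\alpha}/(1-\alpha)$. The system becomes exactly

$$
\Psi'=y,\qquad y'=-\sin\Psi+\frac{\gamma(\Psi)\,y}{(1-\alpha)s}.
$$

The energy $E=y^2/2+1-\cos\Psi$ satisfies $E'\ge s^{-1}y^2\sin^2\Psi\ge0$.

Suppose a solution other than $\Psi\equiv0$ has $|\Psi|<1$ for all large $s$. Then $E\ge E_0>0$ for large $s$. Also $E<1$, since otherwise $y^2\ge2\cos1$ from some time on, and $\Psi$ would be unbounded.

The compact set $\{|\Psi|\le1,\ E_0\le E\le1\}$ contains no equilibrium of the pendulum $\Psi''=-\sin\Psi$. Hence $\int_0^1y^2\sin^2\Psi\,ds$ has a positive lower bound over pendulum orbits starting in this set. By continuous dependence, the corresponding integral for our solution over $[j,j+1]$ is at least half that bound for all large $j$. So $E(j+1)-E(j)\ge c/j$, and $E\to\infty$. This contradicts $E<1$. ∎
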